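\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newenvironment{proof}[1][Proof]{\noindent{\bf #1}~}{\hfill$\Box$\medskip}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\def\Rset{{\mathbb R}}
\def\Escr{{\cal E}}
\def\Fscr{{\cal F}}
\def\Lscr{{\cal L}}
\def\Pscr{{\cal P}}
\def\Rscr{{\cal R}}
\def\Tscr{{\cal T}}
\def\Uscr{{\cal U}}
\def\Wscr{{\cal W}}
\def\Xscr{{\cal X}}
\def\Zfr{Z^{\,\rm fr}}
\def\Zre{Z^{\,\rm re}}
\def\hat{\widehat}
\def\tilde{\widetilde}

\begin{document}

\title{On extending weakly separated set-systems to cubillages in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

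\begin{quote}
{\bf Abstract.} \small Danilov, Karzanov and Koshevoy proved that every maximal
weakly separated collection in $2^{[n]}$ is the vertex set of a weak membrane in
a fine zonotopal tiling (``cubillage'') of the cyclic zonotope $Z(n,3)$. Later
they conjectured the same for weakly $r$-separated collections of maximum size
and the zonotope $Z(n,r+2)$, for every odd $r$. We show that the conjecture
holds exactly when $r\le 3$. For $r=3$ we prove it for all $n$ and find the
cubillage in polynomial time. For every odd $r\ge5$ we disprove it for all $n\ge
r+5$. The positive result rests on a theorem saying that each 4-separated
collection of $k$-element sets of maximum size is a horizontal section of a
5-dimensional cubillage.

\medskip
{\em Keywords}\,: weakly separated sets, higher separation, cyclic zonotope,
cubillage, membrane, cyclic polytope

\medskip
{\em AMS Subject Classification}\, 05E10, 05B45
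\end{quote}

\section{Introduction} \label{sec:intr}

Let $[n]:=\{1,\ldots,n\}$ and $\binom{n}{\le k}:=\binom n0+\cdots+\binom nk$.
For $A,B\subseteq[n]$, an \emph{alternation} for the ordered pair $(A,B)$ is a
sequence $i_1<\cdots<i_p$ whose terms lie in $A-B$ and $B-A$ in turn, beginning
with $A-B$.
\medskip

\noindent\textbf{Definitions.} Sets $A,B$ are \emph{$r$-separated} if neither
$(A,B)$ nor $(B,A)$ has an alternation of length $r+2$. Let $r$ be odd and
$|A|\le|B|$. Then $A,B$ are \emph{weakly $r$-separated} if they are
$(r+1)$-separated and, in case $|A|<|B|$, the pair $(B,A)$ has no alternation of
length $r+2$. A collection is (weakly) $r$-separated if its members pairwise are.
We call it \emph{largest} if it has the maximum size among the collections of
its kind.
\medskip

For $r=1$ these are the strong and weak separation of Leclerc and
Zelevinsky~\cite{LZ}, while 2-separation is the chord separation of
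Galashin~\cite{gal}. Weak $r$-separation was introduced in~\cite{DKK3}. Both
notions have geometric models, which are recalled in Sect.~\ref{sec:backgr}. The
vertex set of a model, regarded as a collection in $2^{[n]}$, is called its
\emph{spectrum}.

\begin{numitem} \label{eq:GP}
\cite{GP} The largest $(d-1)$-separated collections in $2^{[n]}$ have
$\binom{n}{\le d}$ members and are exactly the spectra of cubillages on the
cyclic zonotope $Z(n,d)$.
\end{numitem}
\begin{numitem} \label{eq:DKK}
\cite{DKK3} For $r$ odd, the largest weakly $r$-separated collections in
$2^{[n]}$ have $\binom{n}{\le r+1}$ members. The spectrum of any w-membrane of a
cubillage on $Z(n,r+2)$ is such a collection.
\end{numitem}

The spectra of w-membranes are called \emph{representable} collections. Danilov,
Karzanov and Koshevoy~\cite[Sect.~7]{DKK1} proved that every largest weakly
1-separated collection is representable, and thereby extended it to a largest
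chord separated collection in polynomial time. In~\cite[Sect.~6]{DKK3} they
conjectured that every largest weakly $r$-separated collection is representable,
for each odd $r$. To our knowledge, the question has been open for all $r\ge3$.
We answer it for every $r$.

\begin{theorem} \label{tm:yes}
Let $n\ge5$. Every largest weakly 3-separated collection $\Wscr\subseteq2^{[n]}$
is representable. A largest 4-separated collection including $\Wscr$ can be
found in polynomial time.
\end{theorem}

\begin{theorem} \label{tm:no}
Let $r\ge5$ be odd and $n\ge r+5$. There is a largest weakly $r$-separated
collection $\Wscr\subseteq 2^{[n]}$ which is not representable. If $n\ge r+6$,
then $\Wscr$ can be chosen so that no largest $(r+1)$-separated collection
includes it.
\end{theorem}

So the extension theorem of~\cite{DKK1} holds in dimension 5 and fails in all
greater odd dimensions. (For $r\ge5$, we do not decide the cases $n\le r+4$.) The
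representable collections form a poset with unique minimal and maximal elements
in which neighbors are linked by flips~\cite{DKK3}. By Theorem~\ref{tm:yes},
this now applies to all largest weakly 3-separated collections.

Theorem~\ref{tm:yes} is derived from a result on sets of equal size.

\begin{theorem} \label{tm:section}
Let $n\ge5$. The largest 4-separated collections in $\binom{[n]}{k}$ are exactly
the sets of $k$-element vertices of cubillages on $Z(n,5)$.
\end{theorem}

Its 3-dimensional counterpart is Galashin's description of plabic graphs by
sections of cubillages~\cite{gal}. The case $k=3$ corresponds to triangulations
of the 4-dimensional cyclic polytope, cf.~\cite{OT,Wil}. For related questions
on lifting subdivisions to zonotopal tilings, see~\cite{Pos,OS}.

The proofs go as follows.

(a) A 5-dimensional cubillage can be rebuilt below a given height with much
freedom. We proceed level by level, as in~\cite{gal}. The polygons that are
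triangulated there become regions in 4-dimensional cyclic polytopes, and these
are handled by a theorem of Lee and Nevo~\cite{LN}.

(b) An abstract collection comes with no cells to start such a process. We
therefore \emph{sort} it with respect to two consecutive elements, and prove
that if the sorted collection is a section of a cubillage, then so is the
original one. Repeated sorting brings all collections to the same one. The count
of ``twins'' in this step is modeled on that in~\cite{DKK3}.

(c) For $r\ge5$, we take three sets which are pairwise separated but lie in no
common cubillage. Obstructions of this type are known for cyclic
polytopes~\cite{Ram,OT}. The new point is to plant one in a collection of
\emph{maximum} size, which is done by three independent flips.
\smallskip

Section~\ref{sec:backgr} reviews cubillages and membranes, and
Section~\ref{sec:cross} contains elementary lemmas on non-separated sets. Steps
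(a) and (b) occupy Sections~\ref{sec:rebuild} and~\ref{sec:sections}.
Theorem~\ref{tm:yes} is proved in Section~\ref{sec:extend}, and
Theorem~\ref{tm:no} in Section~\ref{sec:counter}.


\section{Backgrounds} \label{sec:backgr}

We write $Aa$ or $A+a$ for $A\cup\{a\}$, $A-a$ for $A-\{a\}$, and $\Tscr a$ for
$\{Aa\colon A\in\Tscr\}$. The set $A\cap S$ is the \emph{trace} of $A$ on $S$.
The facts on cubillages quoted in this section can be found in~\cite{DKK2,DKK3}.

\subsection{Cubillages}

Take reals $\tau_1<\cdots<\tau_n$ and the vectors
$\xi_i=(1,\tau_i,\ldots,\tau_i^{d-1})$, where $n\ge d$. The zonotope $Z=Z(n,d)$
is the sum of the segments $[0,\xi_i]$. A set $A\subseteq[n]$ is identified with
the point $\sum_{i\in A}\xi_i$, whose first coordinate, or \emph{height}, is
$|A|$. For disjoint $X,S\subseteq[n]$ with $|S|\le d$, let $(X|S)$ be the
parallelotope with the vertices $X\cup S'$, $S'\subseteq S$. It has the
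\emph{root} $X$, the \emph{type} $S$ and the \emph{top} $X\cup S$, and it is a
\emph{cube} if $|S|=d$. A \emph{cubillage} $Q$ is a face-to-face subdivision of
$Z$ into cubes. Its spectrum is denoted by $V_Q$, and the \emph{level} $V^k_Q$
consists of the $k$-element members of $V_Q$. A collection of the form $V^k_Q$
is called a \emph{section}.

The vertices of $Z$ itself are called \emph{peripheral} sets. They are
$(d-1)$-separated from all sets and belong to all cubillages. For $d=2m+1$, they
are the unions of at most $m$ cyclic intervals.

Looking along the last coordinate vector $e_d$, we divide the boundary of $Z$
into the front side $\Zfr$ and the rear side $\Zre$, and similarly for a cube.
For a cube $C=(X|p_1<\cdots<p_d)$, put
$$
t_C:=X\cup\{p_i\colon d-i\mbox{ odd}\},\qquad
h_C:=X\cup\{p_i\colon d-i\mbox{ even}\}.
$$
The front facets of $C$ are those containing $t_C$, and the rear ones are those
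containing $h_C$. All other vertices of $C$ lie on both sides.

\begin{numitem} \label{eq:thread}
Each vertex $A$ of $Q$ not in $\Zre$ equals $t_C$ for exactly one cube $C$ of
$Q$, denoted by $C^+(A)$. Each vertex $A$ not in $\Zfr$ equals $h_C$ for exactly
one cube, denoted by $C^-(A)$.
\end{numitem}

Thus the arrows from $t_C$ to $h_C$ partition $V_Q$ into paths going from $\Zfr$
to $\Zre$, called \emph{threads}. When $d$ is even, a thread stays in one level.
When $d$ is odd, each arrow raises the height by one. In this case $|V^k_Q|$ is
the number of vertices of $\Zfr$ of size at most $k$ minus the number of vertices
of $\Zre$ of size less than $k$. Hence
\begin{numitem} \label{eq:levelsize}
for $d$ odd, $|V^k_Q|$ does not depend on $Q$.
\end{numitem}

\subsection{S-membranes}

An \emph{s-membrane} is a subcomplex $N$ of $Q$ projected bijectively along
$e_d$ onto $Z(n,d-1)$; we identify it with the resulting cubillage on
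$Z(n,d-1)$. A cube $C$ \emph{immediately precedes} a cube $C'$ if some rear facet
of $C$ is a front facet of $C'$. This generates a partial order $\prec$, and the
sets $J(N)$ of cubes lying in front of s-membranes $N$ are exactly its ideals.
We write $N\le N'$ if $J(N)\subseteq J(N')$.

A vertex $A$ is \emph{before} $N$ if $A\in\Zfr$ or $C^-(A)\in J(N)$. It is
\emph{behind} $N$ if $A\in\Zre$ or $C^+(A)\notin J(N)$. These conditions describe
the two closed parts into which $N$ cuts $Z$. So at least one of them holds, and
both hold exactly when $A$ lies on $N$. In particular, $C^-(A)\prec C^+(A)$
whenever both cubes exist. We say that $A$ is \emph{between} $N$ and $N'$ if it
is behind $N$ and before $N'$.

\begin{numitem} \label{eq:expan}
The traces of the vertices of a cubillage on any set of at least $d$ elements
form the spectrum of a cubillage. The cubillages on $Z(n+1,d)$ correspond
bijectively to the pairs $(Q,N)$, where $N$ is an s-membrane in a cubillage $Q$
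on $Z(n,d)$. The cubillage for $(Q,N)$, called the \emph{expansion} along $N$,
has as vertices the sets $A$ before $N$ and the sets $A\cup\{n+1\}$ with $A$
behind $N$.
\end{numitem}

Geometrically, the expansion shifts the part behind $N$ by $\xi_{n+1}$ and fills
the gap with the cubes of $N+[0,\xi_{n+1}]$. We need a version for several new
elements, which we call the \emph{tail}.

\begin{lemma} \label{lm:tail}
{\rm(i)} Let $\tilde Q$ be a cubillage on $Z(n+p,d)$, and let $Q$ be the cubillage
formed by the traces on $[n]$. Then $Q$ has s-membranes $\Zfr=N_0\le
N_1\le\cdots\le N_{p+1}=\Zre$ such that the trace of any vertex of $\tilde Q$
with exactly $s$ tail elements is between $N_s$ and $N_{s+1}$.

{\rm(ii)} Let $N_1\le N_2$ be s-membranes in a cubillage $Q$ on $Z(n,d)$. Then
some cubillage on $Z(n+2,d)$ contains all sets $A$ before $N_1$, all sets
$A\cup\{n+1\}$ with $A$ between $N_1$ and $N_2$, and all sets $A\cup\{n+1,n+2\}$
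with $A$ behind $N_2$.
\end{lemma}
\begin{proof}
(i) For a tail element $c$, apply~\eqref{eq:expan} to the traces on
$[n]\cup\{c\}$. This gives an s-membrane $M_c$ in $Q$ such that the trace of a
vertex $B$ is behind $M_c$ if $c\in B$, and before $M_c$ otherwise. The cubes
belonging to at least $p-s+1$ of the ideals $J(M_c)$ form an ideal; let it be
$J(N_s)$. Suppose that $B$ has $s$ tail elements and the trace $A$. Then $C^+(A)$
belongs to at most $p-s$ of these ideals, and $C^-(A)$ to at least $p-s$ of them,
as required.

(ii) Expand $Q$ along $N_1$. The inserted cubes together with the copies of the
cubes of $J(N_2)$ form an ideal. Expand again along its s-membrane.
\end{proof}

\subsection{W-membranes}

Let $d=r+2$ be odd. Cut each cube $C$ of $Q$ into \emph{fragments} $C_h$, where
$C_h$ lies between the heights $h$ and $h+1$. A \emph{w-membrane} is a subcomplex
$M$ of the resulting complex which is projected bijectively onto the image of
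$Z$ along the vector $e_d+\epsilon e_1$, for a small $\epsilon>0$.

\begin{numitem} \label{eq:wideal}
\cite[Sect.~6]{DKK3} The sets of fragments lying in front of w-membranes are
exactly the ideals of the order generated by two rules: $C_h$ precedes $C_{h+1}$;
and $C_h$ precedes $C'_h$ if $C$ immediately precedes $C'$ and their common facet
extends from height $h$ or less to height $h+1$ or more.
\end{numitem}

The projecting line through a vertex $A$ of height $h$ arrives at $A$ through
$C^-(A)_{h-1}$ and leaves it through $C^+(A)_h$. Therefore,
\begin{numitem} \label{eq:wvertex}
$A$ lies on $M$ if and only if $C^-(A)_{h-1}$ is in front of $M$ and $C^+(A)_h$
is not (a condition on a nonexistent cube is omitted).
\end{numitem}

\begin{lemma} \label{lm:trace}
Let $\tilde Q$ be a cubillage on $Z(2n,d)$. The traces on $[n]$ of the members of
$V^n_{\tilde Q}$ lie on one w-membrane of a cubillage on $Z(n,d)$.
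\end{lemma}
\begin{proof}
Take $Q$ and $N_s$ from Lemma~\ref{lm:tail}(i) with $p=n$. The fragments $C_h$
with $C\in J(N_{n-h})$ form an ideal, and so determine a w-membrane $M$. A trace
of size $h$ is between $N_{n-h}$ and $N_{n-h+1}$. By~\eqref{eq:wvertex}, it lies
on $M$.
\end{proof}

Finally, we use the padding of~\cite{OPS}. For $A\subseteq[n]$, let $\hat
A:=A\cup\{n+1,\ldots,2n-|A|\}$, an $n$-element subset of $[2n]$. If $|A|<|B|$,
the padding adds one final block of elements to $A-B$ and nothing to $B-A$. Hence
\begin{numitem} \label{eq:pad}
$A,B$ are weakly $r$-separated if and only if $\hat A,\hat B$ are
$(r+1)$-separated.
\end{numitem}


\section{Crossings} \label{sec:cross}

In this section $d=2m+1\ge3$. We say that $A$ and $B$ \emph{cross} if they are not
$2m$-separated. This means that there are $(m+1)$-element sets $P\subseteq A-B$
and $P'\subseteq B-A$ which \emph{interlace}, i.e., alternate when $[n]$ is placed
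on a circle. We call $(P,P')$ a \emph{crossing} for $(A,B)$. Crossing is
invariant under cyclic shifts and under complementation. By~\eqref{eq:GP}, so is
the class of spectra of cubillages.

Each of the arcs into which $P$ cuts the circle contains one element of $P'$.
This gives the following exchange rule, and a similar one for $P$.
\begin{numitem} \label{eq:exch}
If $(P,P')$ is a crossing for $(A,B)$ and $x\in (B-A)-P'$, then $(P,P'-p+x)$ is a
crossing for some $p\in P'$.
\end{numitem}

\begin{lemma} \label{lm:lift}
Let $B$ cross $A$, and let $|S|=m+1$.

{\rm(i)} If $S\cap A=\emptyset$ and $B$ crosses none of the sets $A+s$, $s\in S$,
then $B-A=S$ and $|B|\le|A|$.

{\rm(ii)} If $S\subseteq A$ and $B$ crosses none of the sets $A-s$, $s\in S$, then
$A-B=S$ and $|B|\ge|A|$.
\end{lemma}
\begin{proof}
A crossing $(P,P')$ for $(A,B)$ remains one for $(A+s,B)$ unless $s\in P'$. So
in~(i) every crossing has $P'=S$, and~\eqref{eq:exch} gives $B-A=S$. Also
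$|A-B|\ge m+1$, whence $|B|\le|A|$. Part~(ii) follows by complementation.
\end{proof}

\begin{corollary} \label{cor:level}
If a $k$-element set $B$ crosses no member of $V^k_Q$, then $B\in V_Q$.
\end{corollary}
\begin{proof}
Suppose that $A\in V_Q$ crosses $B$. Then $A$ is not peripheral. If $|A|<k$, then
the cube $C^+(A)$ has $m+1$ vertices of the form $A+s$, and one of them crosses
$B$ by Lemma~\ref{lm:lift}. If $|A|>k$, we descend in the same way, using
$C^-(A)$. Eventually we reach $V^k_Q$, a contradiction. So $B$ crosses no vertex
of $Q$, and~\eqref{eq:GP} applies.
\end{proof}

\noindent\textbf{Definition.} We call $(A,A')$ a \emph{flip pair} if $D:=A-A'$ and
$D':=A'-A$ are interlacing $(m+1)$-element sets. Its \emph{witnesses} are the sets
$A-p+q$ with $p\in D$ and $q\in D'$.
\medskip

The next lemma is a one-level variant of~\cite[Th.~5.1]{DKK3}.

\begin{lemma} \label{lm:witness}
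Let $(A,A')$ be a flip pair. If $B\ne A'$ crosses $A$ and $|B|=|A|$, then $B$
crosses a witness.
\end{lemma}
\begin{proof}
Let $(P,P')$ be a crossing for $(A,B)$. If $P\ne D$ and $P'\ne D'$, then $B$
crosses $A-p+q$ for $p\in D-P$ and $q\in D'-P'$. When $|A-B|>m+1$, we can arrange
both inequalities by~\eqref{eq:exch}. So assume that $P=A-B$ and $P'=B-A$. Since
$B\ne A'$, up to complementation there remains the case $P=D$, $P'\ne D'$. Take
$q\in D'-P'$; then $q\notin B$. Let $p\in D$ lie in the same arc cut out by $P'$ as
$q$. Then $(P-p+q,P')$ is a crossing for $(A-p+q,B)$.
\end{proof}


\section{Rebuilding a cubillage} \label{sec:rebuild}

From now until Sect.~\ref{sec:counter} we have $m=2$, so that ``non-crossing''
means 4-separated. Let $Z=Z(n,5)$. The goal of this section is the following

\begin{prop} \label{pr:rebuild}
Let $Q$ be a cubillage on $Z$. Let $\Uscr\subseteq\binom{[n]}{k-1}$ be such that
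$\Uscr\cup V^k_Q$ is 4-separated. Then there is a cubillage $Q^\ast$ with
$\Uscr\subseteq V_{Q^\ast}$ and $V^j_{Q^\ast}=V^j_Q$ for all $j\ge k$. The same
holds for $\Uscr\subseteq\binom{[n]}{k+1}$ and $j\le k$.
\end{prop}

The points $\xi_i$ lie on the moment curve in a 4-dimensional affine space. Two
simplices with vertices among them \emph{overlap} (meet not in a common face)
exactly when they contain interlacing triples. We rely on the following result.

\begin{theorem} {\rm\cite[Th.~1.2(i)]{LN}} \label{tm:LN}
Let $Y$ be a finite set on the moment curve in $\Rset^4$. Any collection of
pairwise non-overlapping simplices with vertices in $Y$ extends to a
triangulation of the convex hull of $Y$ with the vertex set $Y$.
\end{theorem}

\subsection{Roofs}

\noindent\textbf{Definition.} A set $H$ of cubes is a \emph{$j$-roof} if their tops
have size greater than $j$, no two of their vertices cross, and they cover all
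points of $Z$ of height greater than $j$.
\medskip

Let $K(H)$ consist of the faces of the cubes in $H$ and the proper faces of $Z$.
This is a polyhedral complex. Indeed, represent points of two of these faces by
vectors $x,x'$ in the corresponding faces of $[0,1]^n$. If $x\ne x'$ represent the
same point, then $x-x'$ is a linear dependence of the $\xi_i$, so it has six
coordinates of alternating signs. Rounding $x$ and $x'$ away from each other in
these coordinates yields crossing vertices, which is impossible. In particular,
a 0-roof is a cubillage.

For a vertex $Y$ of $K(H)$ with $|Y|=j$, define
$$
K_Y:=\{S\subseteq Y\colon (Y-S\,|\,S)\in K(H)\}.
$$
If triples $S,S'\in K_Y$ interlaced, then $Y-S$ and $Y-S'$ would cross. So by
Theorem~\ref{tm:LN}, $K_Y$ extends to a triangulation of the convex hull of
$\{\xi_i\colon i\in Y\}$.

\begin{lemma} \label{lm:roof}
Let $H$ be a $j$-roof, $j\ge1$. For each vertex $Y$ of $K(H)$ of size $j$, choose
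any such triangulation $\Delta_Y\supseteq K_Y$. Then $H$ becomes a $(j-1)$-roof
after adding some cubes of the form $(Y-S\,|\,S)$ with $S\in\Delta_Y$.
\end{lemma}
\begin{proof}
Call the vertices of $K(H)$ \emph{old}. Let $G$ be the closure of the part of $Z$
not covered by $H$. The boundary of $G$ is a union of 4-dimensional faces of
$K(H)$, which we call \emph{free}. Since $G$ has no points above height $j$, the
tops of free faces have size at most $j$.

Fix an old vertex $Y$ of size $j$. Near $Y$, the set $G$ coincides with $Y-\Gamma$
for some cone $\Gamma$ (possibly empty) in the half-space of nonnegative heights.
All free faces containing $Y$ have the top $Y$. So the boundary of $\Gamma$ lies in
the union of the cones spanned by the simplices of $K_Y$, and therefore in the
pointed convex cone $\Lambda$ spanned by the $\xi_i$, $i\in Y$. The complement of
$\Lambda$ is connected and is not contained in $\Gamma$; hence
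$\Gamma\subseteq\Lambda$. As $K_Y\subseteq\Delta_Y$, it follows that $\Gamma$ is the
union of the cones spanned by some 4-dimensional simplices $S\in\Delta_Y$. We add
the cubes $(Y-S\,|\,S)$ for these $S$, and do so for all $Y$.

Observe that
\begin{numitem} \label{eq:old}
if $(Y-S\,|\,S)$ is an added cube, $S'\subseteq S$ and $|S'|\le2$, then $Y-S'$ is
old.
\end{numitem}
Indeed, vertices and edges lie on the boundary of a 4-dimensional cyclic polytope.
So the cone spanned by $S'$ lies on the boundary of $\Lambda$, and hence on that of
$\Gamma$. This gives $S'\in K_Y$.

Next we show that no crossings arise. Let $A$ be a vertex of an added cube with
the top $Y$. Let $B$ be a vertex of a cube $C$, added or in $H$, with the top $Y'$,
and assume that no vertex of $C$ crosses an old vertex. Suppose that $(P,P')$ is a
crossing for $(A,B)$. We may replace $B$ by the vertex $Y'-P$ of $C$. If $Y'\ne Y$,
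there is $y\in Y'-Y$, since $|Y'|\ge|Y|$. Then $y\in B-A$, and
by~\eqref{eq:exch} we may assume that $y\in P'$. Now $B$ crosses $Y-P'$, which is
old by~\eqref{eq:old}; a contradiction. If $Y'=Y$, then $P,P'$ are interlacing
triples in $\Delta_Y$; again a contradiction. Applying this to the cubes $C\in H$,
we see that vertices of added cubes cross no old vertices. Then the argument
applies to added cubes $C$ as well.

Finally, define $G'\subseteq G$ and free faces for the enlarged set of cubes. Any
vertex of size $j$ is old, and its neighborhood in $Z$ is now covered. So no free
face has a top of size $j$ or more. Thus the boundary of $G'$, and hence $G'$, has
no points above height $j-1$.
\end{proof}

\subsection{Prescribing vertices and making flips}

\begin{proof}[Proof of Proposition~\ref{pr:rebuild}]
By complementation, it suffices to treat $\Uscr\subseteq\binom{[n]}{k-1}$. We may
assume that $k+2\le n$, as otherwise all members of $\Uscr$ are peripheral. The
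cubes of $Q$ with tops of size greater than $k+2$ form a $(k+2)$-roof $H$.

For each vertex $Y$ of $K(H)$ of size $k+2$, add to $K_Y$ the triples $Y-B$, where
$B\in\Uscr$ and $B\subset Y$. No two of them interlace, since $\Uscr$ is
4-separated. Suppose that $Y-B$ interlaces a triple $S\in K_Y$. Then $A:=Y-S$
crosses $B$, so $A$ is not peripheral, and $(A|S)$ is a face of a cube of $H$. The
top of this cube has an element $y\notin Y$. Then $A+y\in V^k_Q$ crosses $B$, a
contradiction. So we can choose $\Delta_Y$ containing $K_Y$ and all the added
triples. Apply Lemma~\ref{lm:roof} with this choice, and then repeatedly with
arbitrary choices. We obtain a cubillage $Q^\ast\supseteq H$.

If a vertex $A$ of $Q$ with $|A|\ge k$ is not peripheral, then the top of $C^+(A)$
has size $|A|+3$, so $C^+(A)\in H$. Hence $V^j_Q\subseteq V^j_{Q^\ast}$ for $j\ge
k$, with equality by~\eqref{eq:levelsize}.

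Suppose that $B\in\Uscr$ crosses $A\in V^{k-1}_{Q^\ast}$. Let $Y=A\cup S$ be the
top of the cube $C^+(A)$ of $Q^\ast$, where $|S|=3$. As $|Y|=k+2$, this cube was
added at the first step, and so $S\in\Delta_Y$. The sets $A+s$, $s\in S$, belong to
$V^k_Q$ and do not cross $B$. By Lemma~\ref{lm:lift}, $B-A=S$. Then $B\subset Y$,
and the triple $Y-B=A-B$ of $\Delta_Y$ interlaces $S$; a contradiction. Now
$\Uscr\subseteq V_{Q^\ast}$ follows from Corollary~\ref{cor:level}.
\end{proof}

\begin{corollary} \label{cor:flip}
Let $(A,A')$ be a flip pair. If a section $\Tscr$ of a cubillage on $Z$ contains
$A'$ and all witnesses, then $\Tscr-A'+A$ is a section as well.
\end{corollary}
\begin{proof}
For $p\in D$, the three sets $A-p+q$ belong to $\Tscr$. So by
Lemma~\ref{lm:lift}(i), $A-p$ crosses no member of $\Tscr$. Similarly, neither does
$A+q$ for $q\in D'$. Applying Proposition~\ref{pr:rebuild} downward and then
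upward, we get a cubillage $Q$ containing $\Tscr$ and all sets $A-p$ and $A+q$. If
$B\in V_Q$ crosses $A$, then Lemma~\ref{lm:lift} gives $B-A=D'$ and $A-B=D$, i.e.,
$B=A'$. Thus $V_Q-A'+A$ is a largest 4-separated collection, and~\eqref{eq:GP}
applies.
\end{proof}


\section{Sections of 5-dimensional cubillages} \label{sec:sections}

In this section we prove Theorem~\ref{tm:section}. We begin with an auxiliary
structure in dimension 4, which will be applied to s-membranes.

\subsection{Splittings} \label{ssec:split}

Let $N$ be a cubillage on $Z(n,4)$, let $2\le k\le n-2$, and put $\nu:=k(n-k)+1$.
A 2-separated collection in $\binom{[n]}{k}$ has at most $\nu$ members
(see~\cite{OPS}). Let $\Fscr$ consist of the $k$-element sets which are unions of
an initial interval (possibly empty) and one more interval. These are the
$k$-element vertices of the front side of $Z(n,4)$, and $|\Fscr|=\nu$. So $V^k_N$
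is partitioned into $\nu$ threads.

Write $A\to B$ if $(A,B)$ has an alternation of length 4. In particular, $t_F\to
h_F$ for each cube $F$. Note that
\begin{numitem} \label{eq:order}
if $A,B\in V_N$ and $A\to B$, then $C^+(A)$ and $C^-(B)$ exist and $C^+(A)\preceq
C^-(B)$.
\end{numitem}
For otherwise some s-membrane of $N$ has $B$ before it and $A$ behind it. The
expansion along it contains $A\cup\{n+1\}$ and $B$, which are not 3-separated.
\medskip

\noindent\textbf{Definition.} A \emph{splitting} of $V^k_N$ is a pair
$(\Lscr,\Rscr)$ such that $\Lscr\cup\Rscr=V^k_N$, $|\Lscr\cap\Rscr|=\nu$, and there
are no $A\in\Rscr$ and $B\in\Lscr$ with $A\to B$.
\medskip

In a thread, all vertices following a member of $\Rscr$ belong to $\Rscr-\Lscr$. By
counting, each thread has exactly one vertex in $\Lscr\cap\Rscr$. The earlier
vertices are in $\Lscr-\Rscr$, and the later ones in $\Rscr-\Lscr$. We call a cube
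$F$ with $|t_F|=k$ \emph{left} if $h_F\in\Lscr$ (equivalently, $t_F\notin\Rscr$),
and \emph{right} otherwise. If there are no left cubes, then
$(\Lscr,\Rscr)=(\Fscr,V^k_N)$.

\begin{lemma} \label{lm:split}
{\rm(i)} If left cubes exist, then there is a left cube $F$ such that
$h_F\in\Rscr$ and $(\Lscr-h_F,\Rscr+t_F)$ is a splitting.

{\rm(ii)} All $k$-element vertices of a left cube belong to $\Lscr$, and those of a
right cube belong to $\Rscr$.
\end{lemma}
\begin{proof}
(i) Let $F$ be a $\prec$-maximal left cube. Then $h_F\in\Rscr$, as otherwise
$C^+(h_F)$ would be a greater left cube. If $t_F\to B$ for some $B\in\Lscr$, then
$C^-(B)$ is a left cube and $F\preceq C^-(B)$ by~\eqref{eq:order}. So $B=h_F$, and
(i) follows.

(ii) We use the following property of 2-separation.
\medskip

\noindent\textbf{Claim.} \emph{If a $k$-element set $B$ is 2-separated from $t_F$
and $h_F$, then it is 2-separated from all $k$-element vertices of $F$.}
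\medskip

\noindent\textbf{Proof of the Claim.} For a $k$-element set $A$, regard
$g_A(x):=|B\cap[x]|-|A\cap[x]|$ as a function on the cycle $[n]$. The sets $A,B$
are 2-separated exactly when this function has at most one peak, i.e., when all
sets $\{g_A\ge s\}$ are cyclic intervals (possibly empty or full). Let
$F=(X|p_1p_2p_3p_4)$. Up to a cyclic shift, which may swap $t_F$ and $h_F$, it
suffices to consider $A=Xp_1p_4$. The intervals $I=[p_1,p_2-1]$ and
$I'=[p_3,p_4-1]$ are not adjacent on the cycle, and
$$
g_A=g_{h_F}-\chi_I,\qquad g_{t_F}=g_{h_F}-\chi_I-\chi_{I'},
$$
where $\chi$ denotes the indicator function. Consider the cyclic intervals
$\alpha=\{g_{h_F}\ge s\}$ and $\beta=\{g_{t_F}\ge s\}\subseteq\alpha$. Each
component of $\alpha-\beta$ lies in $I$ or in $I'$. The set $\{g_A\ge s\}$ is the
union of $\beta$ and the components lying in $I'$, so it is a cyclic interval.
\hfill$\Box$
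\medskip

Now take $F$ as in~(i), and let $\Escr:=\Lscr\cap\Rscr$. Both $\Escr$ and
$\Escr-h_F+t_F$ are 2-separated and have $\nu$ members. By the Claim, any
$k$-element vertex $A\ne t_F,h_F$ of $F$ is 2-separated from all of $\Escr$, whence
$A\in\Escr$. This proves the assertion for $F$. The other left cubes remain left in
the splitting $(\Lscr-h_F,\Rscr+t_F)$, and we use induction on $|\Lscr|$. The
assertion for right cubes follows by complementation.
\end{proof}

\subsection{Sorting}

Let $n\ge5$, and keep $k$, $\nu$ and $\Fscr$ as above. Put $a:=n+1$ and $b:=n+2$.
Let $\Pscr$ be the collection of peripheral $(k+1)$-element sets for $Z(n+2,5)$.
For $A\subseteq[n]$, we have $Ab\in\Pscr$ exactly when $A\in\Fscr$. Let $\phi$
replace $b$ by $a$ in each set containing $b$ but not $a$, and fix all other sets.
The \emph{sorting} of $\Tscr\subseteq\binom{[n+2]}{k+1}$ is
$$
\sigma\Tscr:=\phi(\Tscr)\cup\Pscr.
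$$

Assume that $\Tscr$ is 4-separated and includes $\Pscr$. Grouping its members by
their tails, we write, with $\Tscr_0,\Rscr,\Lscr,\Tscr_2\subseteq 2^{[n]}$,
$$
\Tscr=\Tscr_0\cup\Rscr a\cup\Lscr b\cup\Tscr_2ab,\qquad
\sigma\Tscr=\Tscr_0\cup(\Lscr\cup\Rscr)a\cup\Fscr b\cup\Tscr_2ab.
$$
There are no $A\in\Rscr$ and $B\in\Lscr$ with $A\to B$, since $Aa$ and $Bb$ would
cross. So the collection $\Escr:=\Lscr\cap\Rscr$ is 2-separated, and
\begin{equation} \label{eq:count}
|\sigma\Tscr|=|\Tscr|-|\Escr|+\nu\ge|\Tscr|.
\end{equation}

Also $\sigma\Tscr$ is 4-separated. Indeed, the tails of $\phi(A)$ and $\phi(B)$ are
nested, so a crossing for them uses at most one tail element. If it uses one, say
in $\phi(B)-\phi(A)$, then the tail of $B$ is larger than that of $A$, and we can
substitute a tail element of $B-A$ for it. In both cases $A$ and $B$ cross.

Finally, the two parts of Lemma~\ref{lm:tail} show that
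\begin{numitem} \label{eq:easy}
if $\Tscr$ is included in a section, then so is $\sigma\Tscr$.
\end{numitem}
The key step is a converse.

\begin{prop} \label{pr:sort}
Let $\Tscr$ be a largest 4-separated collection in $\binom{[n+2]}{k+1}$. If
$\sigma\Tscr$ is a section, then so is $\Tscr$.
\end{prop}
\begin{proof}
By maximality, $\Tscr\supseteq\Pscr$, and~\eqref{eq:count} gives $|\Escr|=\nu$. We
will join $\Tscr$ to a section by a sequence of flips.
\medskip

\emph{Step 1: choosing a cubillage.} We assert that $\Escr\cup\sigma\Tscr$ is
4-separated. Suppose that $A\in\Escr$ crosses $\phi(B)$, where $B\in\Tscr$. If the
crossing lies in $[n]$, then $Aa\in\Tscr$ crosses $B$. Otherwise it consists of
five elements of $[n]$ and a tail element of $\phi(B)$. Then $B$ contains one of
$a,b$, and $A$ with the other one added is a member of $\Tscr$ crossing $B$. Both
cases are impossible. In the same way, $\Escr ab\cup\sigma\Tscr$ is 4-separated.

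Applying Proposition~\ref{pr:rebuild} downward and then upward, we get a
cubillage on $Z(n+2,5)$ containing $\sigma\Tscr$, $\Escr$ and $\Escr ab$. Let $Q$
and $N_1\le N_2$ be given for it by Lemma~\ref{lm:tail}(i). The members of
$\Tscr_0$, $\Lscr\cup\Rscr$ and $\Tscr_2$ are, respectively, before $N_1$, between
$N_1$ and $N_2$, and behind $N_2$. Since $\sigma\Tscr$ is largest,
Lemma~\ref{lm:tail}(ii) shows that
\begin{numitem} \label{eq:three}
$\Tscr_0$ consists of all members of $V_Q^{k+1}$ before $N_1$; $\Lscr\cup\Rscr$
consists of all members of $V_Q^k$ between $N_1$ and $N_2$; and $\Tscr_2$ consists
of all members of $V_Q^{k-1}$ behind $N_2$.
\end{numitem}
Moreover, each member of $\Escr$ is before $N_1$ and behind $N_2$, so it lies on
every s-membrane $N$ with $N_1\le N\le N_2$. Hence for any such $N$,
\begin{numitem} \label{eq:splitN}
$(\Lscr\cap V_N,\,\Rscr\cap V_N)$ is a splitting of $V^k_N$.
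\end{numitem}

Let $\Tscr(N)$ consist of $\Tscr_0$, the sets $Aa$ with $A\in\Rscr$ before $N$, the
sets $Ab$ with $A\in\Lscr$ before $N$, and the sets $Aab$ with $A\in V_Q^{k-1}$
behind $N$. Then $\Tscr(N_2)=\Tscr$.
\medskip

\emph{Step 2: from $\Tscr(N_1)$ to $\Tscr(N_2)$.} Let $N_1\le N\le N'\le N_2$, where
$J(N')$ is $J(N)$ plus one cube $C=(X|p_1\cdots p_5)$. Then $N$ contains the front
side of $C$, and $N'$ its rear side. When we pass from $N$ to $N'$, only $h_C$
becomes a vertex before the membrane, and only $t_C$ ceases to be behind it. So
$\Tscr(N')=\Tscr(N)$ unless $|h_C|=k$.

Let $|h_C|=k$. As $h_C$ is not before $N_1$, it is not in $\Escr$, and so it belongs
to exactly one of $\Rscr,\Lscr$. Put $c:=a$ in the first case and $c:=b$ in the
second, and let $c'$ be the other tail element. Then
$$
\Tscr(N')=\Tscr(N)-A'+A,\qquad\mbox{where } A=h_Cc,\quad A'=t_Cab.
$$
This is a flip pair, with $D=\{p_1,p_3,p_5\}$ and $D'=\{p_2,p_4,c'\}$. We check that
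its witnesses belong to $\Tscr(N)$.

The witnesses $(h_C-p)ab$ do, since $h_C-p$ lies on $N$. The other ones are $Bc$,
where $B=h_C-p+q$ and $q\in\{p_2,p_4\}$. Such a $B$ lies on $N$, and it is a vertex
of at least one of the rear facets
$$
F=(Xp_1|p_2p_3p_4p_5),\qquad F'=(Xp_5|p_1p_2p_3p_4)
$$
of $C$. These are cubes of $N'$, and $h_F=h_C=t_{F'}$. In the
splitting~\eqref{eq:splitN} for $N'$, they are both right if $h_C\in\Rscr-\Lscr$,
and both left if $h_C\in\Lscr-\Rscr$. By Lemma~\ref{lm:split}(ii), $B$ belongs to
the same one of $\Rscr,\Lscr$ as $h_C$. Thus $Bc\in\Tscr(N)$.

It follows that $|\Tscr(N_1)|=|\Tscr|$. Also, by Corollary~\ref{cor:flip}, if
$\Tscr(N_1)$ is a section, then so is $\Tscr$.
\medskip

\emph{Step 3: $\Tscr(N_1)$ is a section.} For any splitting $(\Lscr',\Rscr')$ of
$V^k_{N_1}$, define
$$
\Tscr[\Lscr',\Rscr']:=\Tscr_0\cup\Rscr'a\cup\Lscr'b\cup\{Aab\colon A\in V^{k-1}_Q
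\mbox{ behind }N_1\}.
$$
These collections have equal sizes, and $\Tscr(N_1)$ is one of them. So they all
have $|\Tscr|$ members. We show by induction on $|\Lscr'|$ that they are sections.

If there are no left cubes, then $\Lscr'=\Fscr$ and $\Lscr'b\subseteq\Pscr$. By
Lemma~\ref{lm:tail}(ii), with both membranes equal to $N_1$, our collection is
included in a section. Having the maximum size, it equals this section.

Otherwise take $F=(X|p_1p_2p_3p_4)$ as in Lemma~\ref{lm:split}(i). By induction,
$\Tscr':=\Tscr[\Lscr'-h_F,\Rscr'+t_F]$ is a section. We have
$\Tscr[\Lscr',\Rscr']=\Tscr'-A'+A$ for the flip pair $A=h_Fb$, $A'=t_Fa$. Its
witnesses are
$$
h_Fa,\qquad (h_F-p+q)b,\qquad h_F+q,\qquad (h_F-p)ab,
$$
where $p\in\{p_2,p_4\}$ and $q\in\{p_1,p_3\}$. The first one belongs to $\Tscr'$
since $h_F\in\Rscr'$, and those of the second kind do by Lemma~\ref{lm:split}(ii).
The last two kinds belong to $\Tscr'$ by~\eqref{eq:three} and the definition of
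$\Tscr'$, since $F$ lies in $N_1$. Corollary~\ref{cor:flip} completes the
induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:section}]
We return to the notation $n,k$ of the theorem. If $k\le2$ or $k\ge n-2$, all
$k$-element sets are peripheral. If $n=6$, the only non-peripheral sets are the
crossing sets $135$ and $246$. These cases are immediate, so let $n\ge7$ and
$3\le k\le n-3$.

By the cyclic symmetry, the above results apply to any pair $(a,b)=(c,c+1)$; denote
the corresponding operations by $\phi_c$ and $\sigma_c$. Choose $c_1,\ldots,c_s$ so
that $\phi_{c_s}\cdots\phi_{c_1}$ sends every $k$-element set to $[k]$ (e.g., repeat
$1,\ldots,n-1$ sufficiently many times). Then
$$
\sigma_{c_s}\cdots\sigma_{c_1}\Tscr=\{[k]\}\cup\bigcup\nolimits_{i=1}^s
\phi_{c_s}\cdots\phi_{c_{i+1}}(\Pscr)=:\Tscr^\ast
$$
is the same for all nonempty $\Tscr$. Taking $\Tscr=\Pscr$ and using~\eqref{eq:easy},
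we see that $\Tscr^\ast$ is included in a section.

Now let $\Tscr$ be largest. By~\eqref{eq:count}, all collections
$\sigma_{c_i}\cdots\sigma_{c_1}\Tscr$ are largest. In particular, $\Tscr^\ast$ is a
section. Applying Proposition~\ref{pr:sort} for $i=s,\ldots,1$, we conclude that
$\Tscr$ is a section. Conversely, every section is largest,
by~\eqref{eq:levelsize}.
\end{proof}


\section{Extending a weakly 3-separated collection to a cubillage} \label{sec:extend}

We say that a set \emph{has the pattern} $w$ if the 0,1-word $w$ is a subsequence of
its indicator vector.
\medskip

\begin{proof}[Proof of Theorem~\ref{tm:yes}]
Let $\Wscr\subseteq2^{[n]}$ be a largest weakly 3-separated collection, so that
$|\Wscr|=\binom{n}{\le4}$. We first complete $\hat\Wscr:=\{\hat A\colon
A\in\Wscr\}$ to a largest 4-separated collection in $\binom{[2n]}{n}$.

The subsets of $[2n]$ without the pattern $010101$ do not cross each other, and
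there are $\binom{2n}{\le5}$ of them. So they form the spectrum of a cubillage, and
its $n$-th level $\Tscr_1$ is largest by Theorem~\ref{tm:section}. A padded set
$\hat A$ belongs to $\Tscr_1$ exactly when $A$ does not have the pattern $01010$.
There are $\binom{n}{\le4}$ such sets $A$. Let $\Xscr$ consist of the remaining
members of $\Tscr_1$.

No $B\in\Xscr$ crosses a padded set $\hat A$. Indeed, the tail of $B$ has the pattern
$01$, so $B\cap[n]$ does not have the pattern $0101$. On the six elements of a
crossing, $B$ would read $101010$. At most four of these elements can lie in $[n]$.
So the last two lie in the tail, and $\hat A$ reads $01$ on them, which is
impossible.

In view of~\eqref{eq:pad}, the collection $\Tscr:=\hat\Wscr\cup\Xscr$ is
4-separated, and $|\Tscr|=|\Tscr_1|$. By Theorem~\ref{tm:section}, $\Tscr$ is the
$n$-th level of a cubillage on $Z(2n,5)$. By Lemma~\ref{lm:trace}, $\Wscr$ is
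included in the spectrum of a w-membrane, and by~\eqref{eq:DKK}, it equals this
spectrum. So $\Wscr$ is representable.

It remains to give an algorithm. Starting with $\Tscr$, we construct the levels
$j=n-1,\ldots,0$ of a cubillage on $Z(2n,5)$. Suppose that the levels from $j+1$ to
$n$ are constructed and belong to one cubillage. Call a $j$-element set a
\emph{candidate} if it is peripheral or is included in at least three members of
level $j+1$. Choose greedily an inclusion-wise maximal 4-separated collection
$\Uscr$ of candidates. By Lemma~\ref{lm:lift}, no candidate crosses a member of
level $j+1$. So by Proposition~\ref{pr:rebuild}, some cubillage contains $\Uscr$ and
the constructed levels. Its $j$-th level consists of candidates,
by~\eqref{eq:thread}, and hence equals $\Uscr$.

The levels above $n$ are then constructed in the complementary way. Each step
handles polynomially many sets, since the whole spectrum has $O(n^5)$ members.
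By~\eqref{eq:expan} and~\eqref{eq:GP}, the traces of this spectrum on $[n]$ form a
largest 4-separated collection including $\Wscr$.
\end{proof}


\section{Non-representable collections} \label{sec:counter}

In this section we prove Theorem~\ref{tm:no}. Let $d=r+2=2m+1$, where $m\ge3$, and
let $n\ge d+3$.

\subsection{Three incompatible sets}

Let $L=\{\ell_1<\cdots<\ell_{d+2}\}$, with indices taken modulo $d+2$. Let $U_i$ be
the subset of $L$ consisting of $\ell_i$, $\ell_{i+1}$, and
$\ell_{i+3},\ell_{i+5},\ldots,\ell_{i+d}$. So $|U_i|=m+2$.

\begin{lemma} \label{lm:three}
No cubillage on $Z(d+2,d)$, with the ground set $L$, contains all of $U_3$, $U_6$ and
$U_{d+2}$.
\end{lemma}
\begin{proof}
The non-peripheral sets are the $d+2$ sets $U_i$ and their complements. A spectrum
misses $d+3$ subsets of $L$, so it contains $d+1=2m+2$ of these sets. Since $U_i$
crosses $U_{i+1}$, it contains at most $m+1$ sets $U_i$, and likewise at most $m+1$
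complements. Thus it contains exactly $m+1$ sets $U_i$. Their indices cut the cycle
of length $2m+3$ into $m+1$ arcs of length at least 2, so exactly one arc has odd
length. On the other hand, the indices $3,6,d+2$ cut the cycle into arcs of the odd
lengths $3$, $d-4$ and $3$, and each of these would include an odd arc.
\end{proof}

\subsection{The construction}

We choose in $[2n]$ the following $d+5$ elements:
$$
\ell_1<\ell_2<\ell_3<c_1<\ell_4<\ell_5<\ell_6<c_2<\ell_7<\cdots<\ell_{d+2}<c_3.
$$
The first $d+3$ of them are $1,\ldots,d+3$. The last two are
$$
(\ell_{d+2},c_3):=\left\{\begin{array}{ll}
(d+4,\;2n-m-2)&\mbox{if } n\ge d+4,\\
(2n-m-2,\;2n-m-1)&\mbox{if } n=d+3.\end{array}\right.
$$
Put $G:=\{n+1,\ldots,2n-m-3\}$ and
$$
X_1:=\{\ell_3,\ell_4\},\qquad X_2:=\{\ell_6,\ell_7\},\qquad
X_3:=\{\ell_{d+2},\ell_1\}.
$$
These pairs are disjoint because $d\ge7$, and $c_j$ lies cyclically between the two
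elements of $X_j$. List $L-X_j$ in the cyclic order, starting after $X_j$. Let $O_j$
consist of the $m+1$ elements in odd places, and $E_j$ of the $m$ elements in even
places. Define
$$
A_j:=G\cup X_j\cup E_j\cup\{c_j\},\qquad A'_j:=G\cup X_j\cup O_j\qquad(j=1,2,3).
$$
Each $(A_j,A'_j)$ is a flip pair of $n$-element sets. These sets and all their
witnesses are padded sets $\hat A$ (for $n=d+3$, note that those containing $c_3$
contain $\ell_{d+2}$). The traces of $A_1,A_2,A_3$ on $L$ are $U_3,U_6,U_{d+2}$.

\begin{lemma} \label{lm:regular}
Some cubillage on $Z(2n,d)$ contains $A'_1,A'_2,A'_3$ and the witnesses of all three
flip pairs.
\end{lemma}
\begin{proof}
Assign to the elements $i\in[2n]$ reals $\tau_i$ which increase in the cyclic order
starting with $\ell_2$. Given weights $\omega_i$, consider the sets $\{i\colon
f(\tau_i)>\omega_i\}$, where $f$ ranges over the polynomials of degree at most $2m$
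with $f(\tau_i)\ne\omega_i$ for all $i$. No two of these sets cross, since a
difference of two such polynomials has at most $2m$ sign changes. For generic
weights, they correspond to the $\binom{2n}{\le d}$ regions of a simple arrangement
of $2n$ hyperplanes in $\Rset^d$. So they form the spectrum of a cubillage.

For each $j$, place the three points $\tau_i$, $i\in X_j+c_j$, within a distance
$\delta$ of a fixed point. Keep these three fixed points and the other points
$\tau_\ell$, $\ell\in L$, distinct and independent of $\delta$. Put $\omega=0$ on $L$
and $\omega=1$ on $c_1,c_2,c_3$.

Each required set has the form $G\cup X_j\cup S$, where $S\subseteq(L-X_j)+c_j$
contains some $q\in O_j$. Let $f$ have simple roots at the $2m$ points $\tau_\ell$,
$\ell\in L-X_j-q$. Scale it so that $f(\tau_{c_j})=2$ if $c_j\in S$, and
$f(\tau_{c_j})=1/2$ otherwise. Then $f$ is positive on $X_j$. It is positive at
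$\tau_q$ too, because an even number of roots separate $\tau_q$ from $\tau_{c_j}$.
For $i\ne j$, at least one element of $X_i$ gives a root of $f$, so
$|f(\tau_{c_i})|<1$ when $\delta$ is small. A small perturbation of $f$ preserves
these properties and has any prescribed signs at the $2m$ roots. Choose the positive
sign exactly at the elements of $S$. Then $f$ selects $X_j\cup S$ from
$L\cup\{c_1,c_2,c_3\}$.

Only finitely many polynomials are involved. So it remains to take $\omega$ very
negative on $G$ and very positive on all other elements, and then to perturb
$\omega$ slightly to make it generic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:no}]
By Lemmas~\ref{lm:regular} and~\ref{lm:trace} and by~\eqref{eq:DKK}, there is a
largest weakly $r$-separated collection $\Wscr_0\subseteq2^{[n]}$ such that
$\hat\Wscr_0$ contains the sets $A'_j$ and all the witnesses. In $\hat\Wscr_0$,
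replace $A'_j$ by $A_j$ for $j=1,2,3$ in turn. The witnesses for $j$ include $X_j$,
whereas $A'_i$ does not for $i\ne j$, since one element of $X_j$ lies in $E_i$. So no
witness is ever removed, and by Lemma~\ref{lm:witness}, no crossing arises. The size
is preserved, because $A_j$ crosses $A'_j$ and so was absent. By~\eqref{eq:pad}, we
obtain a largest weakly $r$-separated collection $\Wscr$ containing the sets
$B_j:=A_j\cap[n]$.
\smallskip

\emph{Case 1}: $n\ge d+4$. Then $L\subseteq[n]$. If a cubillage on $Z(n,d)$ contained
$\Wscr$, its traces on $L$ would contradict Lemma~\ref{lm:three}. So no largest
$(r+1)$-separated collection includes $\Wscr$. In particular, $\Wscr$ is not
representable.
\smallskip

\emph{Case 2}: $n=d+3$. Suppose that $\Wscr$ is the spectrum of a w-membrane $M$ of a
cubillage $Q$. Any facet of a cube of $Q$ has a root of size at most $n-2m=4\le m+2$
and a top of size at least $2m\ge m+3$. Hence, by~\eqref{eq:wideal}, the cubes $C$
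with $C_{m+2}$ in front of $M$ form the ideal $J(N)$ of an s-membrane $N$.
By~\eqref{eq:wideal} and~\eqref{eq:wvertex}, the members of $\Wscr$ of size at least
$m+3$ are before $N$, and those of size at most $m+2$ are behind $N$.

Now $|B_j|=m+3$ if $\ell_{d+2}\notin A_j$, and $|B_j|\le m+2$ otherwise. Expand $Q$
along $N$, giving the new element the name $\ell_{d+2}$. The resulting cubillage has
vertices with the traces $U_3,U_6,U_{d+2}$ on $L$, contrary to
Lemma~\ref{lm:three}.
\end{proof}

\noindent\textbf{Remark.} The same three flips can be made in the $n$-th level of the
cubillage from Lemma~\ref{lm:regular}. They give a $(d-1)$-separated collection
which has the size of a section but lies in no cubillage. So
Theorem~\ref{tm:section} also fails in every odd dimension $d\ge7$.


\end{document}
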